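\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem*{hoeffding}{Hoeffding's Inequality}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Approximating Nash Equilibria in \\ Tree Polymatrix Games by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman, Ligett, and Piliouras showed that an approximate Nash equilibrium of a normalized polymatrix game on a tree can be found in expected quasi-polynomial time. We give a short proof of their theorem, under the same normalization and within the same time bound. Their algorithm handles a player of large degree by solving a linear program and rounding its solution at random. We show that it suffices to change one neighbor's strategy at a time, for as long as this lowers a smoothed version of the player's regret. The analysis is one application of Taylor's theorem, and the resulting algorithm is deterministic.
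\end{abstract}

\section{Introduction}

In a polymatrix game the players are the vertices of a graph. Each player uses one strategy against all her neighbors and collects the sum of her payoffs from the resulting two-player games. On general graphs, finding an $\eps$-Nash equilibrium is PPAD-hard for some constant $\eps>0$~\cite{Rub}. On trees, finding an exact equilibrium is PPAD-hard even with twenty actions per player~\cite{DFS20}.

Approximation on trees is more tractable. Kearns, Littman, and Singh~\cite{KLS} introduced dynamic programming over discretized strategies for games on trees, at a cost exponential in the degree. For normalized polymatrix games with $n$ players and $m$ actions each, Barman, Ligett, and Piliouras~\cite{BLP} allowed arbitrary degrees and obtained expected running time
\begin{equation}
\label{eq:blp}
m^{O\left(\frac{\log m\,(\log m+\log n-\log\eps)}{\eps^4}\right)}.
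\end{equation}
Ortiz and Irfan~\cite{OI} and Deligkas, Fearnley, and Savani~\cite{DFS17} later gave deterministic algorithms, which also cover more general graphs. These tabulate rounded payoff vectors in $\mathbb{R}^m$, so their running times are exponential in $m$ and do not yield~\eqref{eq:blp}.

\paragraph{Results.}
We give a simpler proof of the theorem of~\cite{BLP}. The bound~\eqref{eq:blp} is achieved in the worst case by a deterministic algorithm (Theorem~\ref{thm:main}). We allow the full range of payoffs permitted in~\cite{BLP}, including entries larger than the reciprocal of the degree. Beyond calculus, the proof uses only Nash's existence theorem and Hoeffding's inequality, and these are needed only for the standard fact that some approximate equilibrium has small supports.

\paragraph{Techniques.}
We retain the outline of~\cite{BLP}: a dynamic program over strategies of small support, with exhaustive search at players of small degree. The difficulty lies at a player of large degree. Her strategy is fixed, each neighbor offers a list of strategies, and we must pick one from each list so that her regret is small. In~\cite{BLP} this is done by relaxing the lists to their convex hulls, solving a linear program, sampling from the solution, and controlling the error with McDiarmid's inequality.

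We replace all four steps by local search. Replace the maximum in the definition of regret by a soft maximum, which is smooth and convex. Since each neighbor has little influence, this function is nearly linear along a change of one neighbor's strategy. If no such change helps, then the sum of the changes leading to the best selection cannot help much to first order. By convexity, it cannot help much at all. Thus every local minimum is nearly a global one.

The ingredients of this argument are familiar. Exponential potentials were used by Raghavan~\cite{Rag} to derandomize rounding and by Young~\cite{Young} to avoid solving the linear program; for the soft maximum see Nesterov~\cite{Nes}. Summing over single moves toward an optimum is the usual way to analyze local search and the price of anarchy~\cite{Rou}. Bonnans et al.~\cite{BLOPW} minimize a smooth convex function of a sum of many small contributions by a randomized Frank--Wolfe method. Our contribution is to observe that an argument of this kind settles the large-degree step in a few lines.

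\section{Notation and Preliminaries}

There are $n\ge 2$ players, each with action set $[m]$, where $m\ge2$. We write $\Delta^m$ for the set of mixed strategies and fix a rational $\eps\in(0,1)$. Running times omit a factor polynomial in the bit length of the input numbers.

\paragraph{Polymatrix Games.}
The players are the vertices of a tree, and $\N(q)$ is the set of neighbors of $q$. For each $c\in\N(q)$, player $q$ has an $m\times m$ payoff matrix $A_{q,c}$. When her neighbors use mixed strategies $x=(x_c)_c$, her \emph{payoff vector} is
\[
v_q(x):=\sum_{c\in\N(q)}A_{q,c}\,x_c .
\]
Its $j$th coordinate is her expected utility for action $j$. The \emph{regret} of a strategy $y\in\Delta^m$ against a payoff vector $v$ is
\[
R(y,v):=\max_{j\in[m]}v_j-y^Tv .
\]

\begin{definition}[$\eps$-Nash equilibrium]
A profile $x\in(\Delta^m)^n$ is an $\eps$-Nash equilibrium if $R(x_q,v_q(x))\le\eps$ for every player $q$.
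\end{definition}

\begin{definition}[Normalized polymatrix game~\cite{BLP}]
\label{def:norm}
The game is normalized if, for every player $q$, with $d=|\N(q)|$,
\begin{itemize}
\item[(i)] all entries of the matrices $A_{q,c}$ lie between $0$ and $\max\bigl\{1/d,\ \eps/\sqrt{24\,d\ln m}\bigr\}$;\footnote{We read the logarithm in~\cite{BLP} as natural. Base $2$ would give a smaller class of games.}
\item[(ii)] the utility of $q$ lies in $[0,1]$ at every action profile.
\end{itemize}
\end{definition}

From now on the game is normalized. By (ii), every payoff vector lies in $[0,1]^m$.

\paragraph{Uniform Probability Distributions.}
Put $k:=\lceil 8\ln(4mn)/\eps^2\rceil$, and let $U\subset\Delta^m$ consist of the uniform distributions on multisets of $k$ actions. Then $|U|\le m^k$. Any quantity polynomial in $n$, $m$, $1/\eps$, and $|U|$ is $m^{O(k)}$.

Babichenko, Barman, and Peretz~\cite{BBP} proved that every game has an approximate equilibrium in strategies of this kind. For polymatrix games the sampling argument of Lipton, Markakis, and Mehta~\cite{LMM} is enough, and we include it for completeness.

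\begin{hoeffding}[\cite{Hoe}]
The average of $k$ independent $[0,1]$-valued random variables differs from its expectation by more than $t>0$ with probability at most $2\exp(-2kt^2)$.
\end{hoeffding}

\begin{lemma}
\label{lem:sparse}
The game has an $\eps/2$-Nash equilibrium $\hat x\in U^n$.
\end{lemma}

\begin{proof}
Draw $k$ independent action profiles from a Nash equilibrium $\bar x$~\cite{Nash}, and let $\hat x_q$ be the empirical distribution of the actions of $q$. Since $v_q$ is linear, each coordinate of $v_q(\hat x)$ is an average of $k$ independent $[0,1]$-valued variables, and its expectation is the same coordinate of $v_q(\bar x)$. It deviates by more than $\eps/4$ with probability at most $2\exp(-k\eps^2/8)\le 1/(2mn)$. So in some outcome $\|v_q(\hat x)-v_q(\bar x)\|_\infty\le\eps/4$ for all $q$. Every action sampled for $q$ is optimal against $v_q(\bar x)$, and is therefore within $\eps/2$ of optimal against $v_q(\hat x)$.
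\end{proof}

\section{Quasi-Polynomial Time Algorithm}

Root the tree at any player $r$. For each player $q$ and each $z\in U$, Algorithm~\ref{alg:dp} builds a list $U_q(z)\subseteq U$ of strategies that $q$ may use when her parent plays $z$. With each $y$ on the list it stores strategies $E_q(z,y)$ for the neighbors of $q$, against which $y$ has regret at most $\eps$. The root has no parent, so the value of $z$ plays no role there.

\begin{algorithm}[ht]
\caption{Computing an $\eps$-Nash equilibrium of a normalized tree polymatrix game}
\label{alg:dp}
\begin{algorithmic}[1]
\STATE Start with all lists $U_q(z)$ empty.
\FOR{each player $q$, children before parents, and each $(z,y)\in U\times U$}
\STATE Set $S_c:=U_c(y)$ for each child $c$ of $q$. If $q$ has a parent $p$, set $S_p:=\{z\}$.
\IF{all these sets are nonempty}
\STATE Select $x\in\prod_{c\in\N(q)}S_c$ by Lemma~\ref{lem:select}.
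\STATE If $R(y,v_q(x))\le\eps$, add $y$ to $U_q(z)$ and store $E_q(z,y):=x$. \label{step:accept}
\ENDIF
\ENDFOR
\STATE Take any $z\in U$ and $y\in U_r(z)$. Assign $y$ to $r$, and the strategies in $E_r(z,y)$ to her children.
\STATE Going down the tree, when a player $q$ and her parent $p$ have been assigned $x_q$ and $x_p$, assign to the children of $q$ their strategies in $E_q(x_p,x_q)$. Return the resulting profile.
\end{algorithmic}
\end{algorithm}

The next lemma supplies the selection step.

\begin{lemma}
\label{lem:select}
Given a player $q$, a strategy $y\in U$, and nonempty sets $S_c\subseteq U$ for $c\in\N(q)$, one can find deterministically, in time $m^{O(k\log m/\eps^2)}$, a tuple $x\in S:=\prod_{c\in\N(q)}S_c$ with
\[
R(y,v_q(x))\le\min_{x^*\in S}R(y,v_q(x^*))+\frac{\eps}{2}.
\]
\end{lemma}

\begin{proof}
Let $d=|\N(q)|$. If $d<24\ln m/\eps^2$, try all of the at most $m^{kd}$ tuples. Otherwise $1/d\le b:=\eps/\sqrt{24\,d\ln m}$, so all entries of the matrices $A_{q,c}$ lie in $[0,b]$.

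\medskip\noindent\emph{The potential.}
Put $\lambda:=4\ln m/\eps$ and
\[
F(v):=\frac1\lambda\ln\sum_{j=1}^m\exp(\lambda v_j)-y^Tv .
\]
The sum lies between its largest term and $m$ times that term, so
\begin{equation}
\label{eq:close}
R(y,v)\le F(v)\le R(y,v)+\frac{\eps}{4}.
\end{equation}
The second derivative of $F$ at $v$ in a direction $\delta$ is $\lambda\bigl(\sum_j w_j\delta_j^2-(\sum_j w_j\delta_j)^2\bigr)$, where $w$ is the probability vector with $w_j$ proportional to $\exp(\lambda v_j)$. This is $\lambda$ times a variance, and it lies in $[0,\lambda\|\delta\|_\infty^2]$. By Taylor's theorem, for all $v,\delta\in\mathbb{R}^m$,
\begin{equation}
\label{eq:taylor}
0\le F(v+\delta)-F(v)-\nabla F(v)^T\delta\le\frac{\lambda}{2}\|\delta\|_\infty^2 .
\end{equation}

\medskip\noindent\emph{The search.}
Put $\tau:=\eps/(12d)$. For $x\in S$, let $\Phi(x)$ be the number obtained by evaluating $F(v_q(x))$ to within $\tau/2$ and rounding to the nearest multiple of $\tau$. This takes polynomial time, and $|\Phi(x)-F(v_q(x))|\le\tau$. Start from any $x\in S$. As long as $\Phi(x)$ can be lowered by replacing a single $x_c$ with another member of $S_c$, make such a replacement.

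By~\eqref{eq:close} we have $0\le F(v_q(x))\le 2$, so $\Phi$ takes $O(d/\eps)$ values. The search therefore ends after $O(d/\eps)$ steps, each examining at most $d|U|$ replacements. This takes time $m^{O(k)}$.

\medskip\noindent\emph{The final tuple.}
Let $x$ be the tuple at which the search ends, and let $x^*\in S$ be arbitrary. Write $v=v_q(x)$, $v^*=v_q(x^*)$, and $\delta_c=A_{q,c}x^*_c-A_{q,c}x_c$. Then $\sum_c\delta_c=v^*-v$ and $\|\delta_c\|_\infty\le b$. Replacing $x_c$ with $x_c^*$ does not lower $\Phi$, so $F(v+\delta_c)-F(v)\ge-2\tau$. Sum this over the $d$ neighbors, and apply first the upper and then the lower bound in~\eqref{eq:taylor}:
\[
-\frac{\eps}{6}
\le\sum_{c\in\N(q)}\bigl(F(v+\delta_c)-F(v)\bigr)
\le\nabla F(v)^T(v^*-v)+\frac{\lambda d b^2}{2}
\le F(v^*)-F(v)+\frac{\eps}{12}.
\]
Thus $F(v)\le F(v^*)+\eps/4$, and~\eqref{eq:close} gives $R(y,v)\le R(y,v^*)+\eps/2$.
\end{proof}

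The main result follows. Since $\eps<1$, its time bound is within~\eqref{eq:blp}.

\begin{theorem}
\label{thm:main}
For every normalized polymatrix game on a tree with $n$ players and $m$ actions per player, Algorithm~\ref{alg:dp} deterministically finds an $\eps$-Nash equilibrium in time
\[
m^{O\left(\frac{\log m\,(\log m+\log n)}{\eps^4}\right)}.
\]
\end{theorem}

\begin{proof}
Let $\hat x$ be the profile of Lemma~\ref{lem:sparse}. We show, by induction from the leaves, that $\hat x_q\in U_q(z)$ when $z$ is the strategy of the parent of $q$ in $\hat x$ (any $z\in U$ if $q=r$). In the iteration for $q$ and $(z,\hat x_q)$ we have $\hat x_c\in S_c$ for every neighbor $c$: for a child by induction, and for the parent by the choice of $z$. Against this tuple $\hat x_q$ has regret at most $\eps/2$. Against the tuple selected by Lemma~\ref{lem:select} it therefore has regret at most $\eps$, and Step~\ref{step:accept} adds it to $U_q(z)$.

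In particular the lists of the root are nonempty, so the downward pass can begin. It can always continue, because a stored tuple $E_q(z,y)$ gives each child $c$ a strategy in $U_c(y)$. In the returned profile, the neighbors of each player use exactly the tuple stored with her strategy. By Step~\ref{step:accept}, her regret is at most $\eps$.

The algorithm invokes Lemma~\ref{lem:select} at most $n|U|^2$ times, so its running time is $m^{O(k\log m/\eps^2)}$. Substituting $k=O((\log m+\log n)/\eps^2)$ gives the stated bound.
\end{proof}

\end{document}
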